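\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}

\begin{document}
\title{Uniform asymptotics of a model of a vesicle pulled from a wall under weak pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyck paths of half-length $n$, with weight $q$ for the area and $\lambda$ for the last descent, model a vesicle pulled from a wall. The free energy is known to have a transition at $\lambda=2$ if $q=1$, to be independent of $\lambda$ if $q<1$, and hence to jump at $q=1$.

We determine the partition function itself, up to a factor $1+o(1)$, as $n\to\infty$ and $q\to1$ with $\lambda$ bounded. For $q\leq1$ we obtain a single formula that assumes no relation between $n$, $q$ and $\lambda$. For $q>1$ we cover the whole range in which $n\log q$ is bounded. The results hold for a general class of step distributions, including all aperiodic centred ones with finite support.

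On the scale $q=e^{-p/n}$ the jump opens up into four phases, separated by two third-order lines and one second-order line. We give the amplitude in each phase and the crossover function on each line.
\end{abstract}

\section{Introduction}

When a bead attached to a membrane is pulled away from a substrate, the force works against both the entropy of the membrane and the osmotic pressure. Directed paths provide solvable models of each effect: pulled polymers on the one hand \cite{OTW}, and area-weighted lattice vesicles on the other \cite{FGW,OP19}. Owczarek and Prellberg \cite{OP} combined the two in a Dyck path model with area weight $q$ and force variable $\lambda$, and found its generating function in terms of $q$-series. They deduced a transition at $\lambda=2$ for $q=1$ and none for $q<1$, so that the free energy jumps as $q\to1^-$ when $\lambda>2$. This leaves open what a long but finite vesicle does when the pressure is weak.

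Several parts of this problem have been studied. For $\lambda=1$, Haug and Prellberg \cite{HP} obtained Airy asymptotics of the generating function as $q\to1^-$. At $q=1$ the joint limit law of the area and the final height of a lattice path is that of the Brownian meander \cite{Sch}. Area-penalised walks without a pulling force are governed by the Airy operator \cite{HV,ISV}, and corrections of the form $e^{-\Theta(n^{1/3})}$ have been established for related partition functions \cite{LP,OV}. Walks enclosing a large area have been treated by time-dependent exponential tilting \cite{DH,PW}. In particular, Angot, P\'etr\'elis and Poisat \cite{APP} found a second-order transition, with sharp asymptotics at fixed parameters, for a collapsed polymer attracted to a vertical wall. Our results for $q>1$ at fixed $n\log q$ are close to theirs.

Here we find the fixed-length partition function of the pulled vesicle, including its amplitude, uniformly in the length, the pressure and the force. The main result is Eqn.~(\ref{main}), for $q\leq1$. It is complemented by Eqns.~(\ref{H}) and (\ref{I}) for $q>1$. Together these give the phase diagram (\ref{kappa}), which resolves the jump found in \cite{OP}.

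We do not use the $q$-series solution, and so the results are not restricted to Dyck paths. The convergence to the Airy operator follows the idea of \cite{ISV}, and the tilting that of \cite{DH,PW}. The two are joined by a two-sided inequality, Eqn.~(\ref{transport}), which reduces a force of order one to a force of order $(1-q)^{1/3}$.

\section{The Model}

The area of a Dyck path is the sum of the starting heights of its up-steps, and $h$ is the length of its last descent. The partition function of \cite{OP} is
\beq
Z_n(q,\lambda)=\sum q^{\mathrm{area}}\lambda^h\;,
\eeq
summed over Dyck paths with $2n$ steps. Let $S_i$ be the height after the $i$-th up-step, with $S_0=0$. The paths then correspond to sequences with $S_i\geq1$ and $S_i-S_{i-1}\leq1$ for $1\leq i\leq n$. The area is $\sum_{i=1}^n(S_i-1)$, and $h=S_n$.

Regard $S$ as a random walk with independent steps $X_i$ of law $\PP(X=x)=2^{x-2}$, $x\leq1$, and let $T=\min\{i\geq1:S_i\leq0\}$. With $q=e^{-\eps}$ and $\lambda=2e^\theta$ we have
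\beq\label{W}
Z_n(q,\lambda)=(4/q)^nW_n(\theta)\;,\qquad
W_n(\theta)=\EE\Big[e^{-\eps(S_1+\dots+S_n)+\theta S_n};\,T>n\Big]\;.
\eeq

We study $W_n$ for any integer-valued step $X$ with the following properties. It has mean zero and variance $2b>0$. It is not supported on a coset of $d\mathbb Z$ with $d\geq2$. Finally, $\Lambda(w)=\log\EE e^{wX}$ is finite exactly on an interval $(w_-,\infty)$ with $-\infty\leq w_-<0$. For the vesicle, $\Lambda(w)=2w-\log(2e^w-1)$ and $b=1$.

All asymptotic statements concern sequences of parameters with
\beq\label{standing}
n\to\infty\;,\qquad\eps\to0\;,\qquad\theta\text{ bounded above}\;.
\eeq
We write $\sim$ when a ratio tends to one, and $c,C$ for positive constants. We freely pass to subsequences along which the relevant quantities have limits in $[-\infty,\infty]$. The scaled variables are
\beq
p=n\eps\;,\qquad\eta=\theta-p\;,\qquad\alpha=p\sqrt{bn}\;,\qquad\beta=\theta\sqrt{bn}\;,
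\eeq
and, when $\eps>0$,
\beq
\delta=(\eps/b)^{1/3},\quad\tau=b\delta^2n=\alpha^{2/3},\quad u=\frac\theta\delta=\frac\beta{\sqrt\tau}\;,\quad v=\tau-u=-\frac\eta\delta\;.
\eeq

\subsection{Continuum Functions}

Let $k^\gamma_t(\xi,\zeta)$ be the Feynman--Kac kernel of $\exp t(\partial_\xi^2-\gamma\xi)$ on $(0,\infty)$, with absorption at $0$, and put $\tilde k^\gamma_t=k^\gamma_t/(\xi\zeta)$. Thus
\beq
\tilde k^0_t(\xi,\zeta)=\frac{e^{-(\xi-\zeta)^2/4t}-e^{-(\xi+\zeta)^2/4t}}{\xi\zeta\sqrt{4\pi t}}\;,\qquad
\tilde k^\gamma_t=\tilde k^0_t\;\EE\,e^{-\gamma\int_0^t\mathcal R_s\,ds}\;.
\eeq
Here $\mathcal R$ is the Brownian bridge from $\xi$ to $\zeta$, of variance $2$ per unit time, conditioned to stay positive. The function $\tilde k^\gamma_t$ is continuous and positive on $[0,\infty)^2$. Define
\beq
M(\alpha,\beta)=\int_0^\infty\zeta\,\tilde k^\alpha_1(0,\zeta)e^{\beta\zeta}d\zeta\;,\qquad
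B(\tau,u)=\int_0^\infty\zeta\,\tilde k^1_\tau(0,\zeta)e^{u\zeta}d\zeta\;.
\eeq
Up to normalisation, $M$ is the joint Laplace transform of the area and the endpoint of the Brownian meander. Brownian scaling gives $M(\tau^{3/2},u\sqrt\tau)=\sqrt\tau\,B(\tau,u)$.

The eigenvalues of $\partial_\xi^2-\xi$ are the zeros $0>a_1>a_2>\cdots$ of $\Ai$. We shall need the ground state and its Laplace transform,
\beq
\psi(\xi)=\frac{\Ai(a_1+\xi)}{\Ai'(a_1)}\;,\qquad\Psi(u)=\int_0^\infty e^{u\xi}\psi(\xi)\,d\xi\;.
\eeq
Note that $\int_0^\infty\psi^2=1$ and $\psi'(0)=1$.

\subsection{Known Results on Positive Walks}

Write $\PP_x$ for the walk started at $x\geq0$, and let a hat refer to the walk with steps $-X$. Set $V(x)=x-\EE_xS_T$. We use the following standard consequences of ladder height theory and the renewal theorem \cite{Asm}. The overshoot $|S_T|$ has exponential tails, uniformly in $x$. The process $V(S_i)\mathbf 1_{T>i}$ is a martingale, and $V(0)>0$. There is a constant $c_0$ such that
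\beq\label{V}
x\leq V(x)\leq x+C\;,\qquad\hat V(y)=y+c_0+O(e^{-cy})\;.
\eeq
Harris's correlation inequality gives $V(x)\geq\PP_x(T>m)\,\EE_0S_m^+$. Together with the local limit theorem this yields
\beq\label{basic}
\PP_x(T>m)\leq C(1+x)m^{-1/2}\;,\qquad\PP_x(S_m=y)\leq Cm^{-1/2}\;.
\eeq

We also use the conditioned limit theorem of Caravenna and Chaumont \cite[Theorem 2.4 and Section 4]{CC}, whose local estimates are due to Vatutin and Wachtel and to Doney. In our normalisation it reads as follows. Let $L\to\infty$, $bm/L^2\to t>0$, $x/L\to\xi\geq0$ and $y/L\to\zeta\geq0$, with $x\geq0$ and $y\geq1$. Then
\beq\label{CC}
\PP_x(S_m=y,\,T>m)\sim V(x)\hat V(y)L^{-3}\,\tilde k^0_t(\xi,\zeta)\;,
\eeq
and conditionally on this event the path $S_{\lfloor sL^2/b\rfloor}/L$ converges weakly to $\mathcal R_s$.

\section{Transfer Operator at Weak Force}

Introduce the kernel $K(x,y)=\PP(X=y-x)e^{-\eps y}$ for $x\geq0$ and $y\geq1$, so that $W_n(\theta)=\sum_yK^n(0,y)e^{\theta y}$. We first estimate $K^m$ when
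\beq\label{scal}
L\to\infty\;,\qquad bm/L^2\to t>0\;,\qquad\eps L^3/b\to\gamma\in\mathbb R\;.
\eeq

Let $\omega=\max_{i\leq m}S_i-\min_{i\leq m}S_i$. For every $A>0$ and all large $L$,
\beq\label{osc1}
\EE_x\big[e^{A\omega/L};\,T>m\big]\leq C_A(1+x)/L\;.
\eeq
Indeed, Doob's inequality gives $\EE e^{A\omega/L}\leq C_A$, which settles the case $x\geq L$. For $x<L$, let $\nu$ be the first time at which $S_\nu\geq L$. If $\nu>m$ then $\omega\leq L$, and (\ref{basic}) applies. Otherwise $\omega\leq L+X_\nu+\omega'$, where $\omega'$ is the oscillation over the $m$ steps following $\nu$. Optional stopping gives $\PP_x(\nu<T)\leq V(x)/L$, which deals with $X_\nu\leq L$. The case $X_\nu>L$ contributes at most $C_A\,m\,\EE[e^{AX/L};X>L]=O(e^{-cL})$.

We can also fix the endpoint:
\beq\label{osc2}
\EE_x\big[e^{A\omega/L};\,S_m=y,\,T>m\big]\leq C_A(1+x)\,y\,L^{-3}\;.
\eeq
To see this, bound $e^{A\omega/L}$ by $e^{2A\omega_1/L}+e^{2A\omega_2/L}$, where $\omega_1$ and $\omega_2$ are the oscillations over the two halves of the path. For the first term, apply (\ref{osc1}) to the first half, the local bound in (\ref{basic}) to the third quarter, and the survival bound in (\ref{basic}) to the last quarter read backwards. The second term is treated in the same way after reversing time.

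If $x=0$, then $y\leq\omega$ and $|\eps\sum S_i|\leq C\omega/L$. For general $x$ we have $S_i\geq\max(x,y)-\omega$. Hence (\ref{osc2}) implies
\begin{align}
K^m(0,y)&\leq C_A\,y\,L^{-3}e^{-Ay/L}&&\text{for every }A\;,\label{dom1}\\
K^m(x,y)&\leq C(1+x)\,y\,L^{-3}e^{-\gamma t\max(x,y)/2L}&&\text{if }\gamma>0\;.\label{dom2}
\end{align}
The area weight is bounded if $\eps\geq0$, and by (\ref{osc2}) it is uniformly integrable if $x=0$. In either case (\ref{CC}) gives, for $x/L\to\xi$ and $y/L\to\zeta$,
\beq\label{kernel}
K^m(x,y)\sim V(x)\hat V(y)L^{-3}\,\tilde k^\gamma_t(\xi,\zeta)\;.
\eeq

\subsection{The Case of Bounded $\alpha$}

Here $\eps$ may have either sign. Take $m=n$ and $L=\sqrt{bn}$, and sum (\ref{kernel}) over $y$, using (\ref{dom1}) for dominated convergence. This gives
\beq\tag{A}\label{A}
W_n(\theta)\sim\frac{V(0)}{\sqrt{bn}}\,M(\alpha,\beta)\qquad\text{if $\alpha$ and $\beta$ are bounded}.
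\eeq
If $\beta\to-\infty$, the weights $\hat V(y)e^{\theta y}$, once normalised, concentrate on $y=o(L)$. Therefore
\beq\tag{B}\label{B}
W_n(\theta)\sim\frac{V(0)}{(bn)^{3/2}}\,\tilde k^\alpha_1(0,0)\sum_{y\geq1}\hat V(y)e^{\theta y}\qquad\text{if $\alpha$ is bounded, }\beta\to-\infty\;.
\eeq

\subsection{The Case $\alpha\to\infty$}

Now $\eps>0$. Let $\rho=\rho(\eps)$ be the spectral radius of $K$ on $\ell^2(\{1,2,\dots\})$. Since $K$ is compact and positive, $\rho$ is an eigenvalue by the Krein--Rutman theorem.

Take $L=1/\delta$ and $m=\lfloor L^2/b\rfloor$, so that $\gamma=t=1$, and identify a sequence $f$ with the step function $f(\lceil L\xi\rceil)$ in $L^2(0,\infty)$. Then $K^m$ has integral kernel $LK^m(\lceil L\xi\rceil,\lceil L\zeta\rceil)$. By (\ref{kernel}) and (\ref{dom2}) it converges to $k^1_1$ in Hilbert--Schmidt norm. The limit has the simple, isolated top eigenvalue $e^{a_1}$. Perturbation theory \cite{Kato} therefore shows that, for small $\eps$, the eigenvalue $\rho^m$ is simple, and that its spectral projection $\mathcal P$ satisfies
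\beq\label{gap}
\rho^m\to e^{a_1}\;,\qquad\|\mathcal P-\psi\otimes\psi\|\to0\;,\qquad\|\rho^{-jm}K^{jm}-\mathcal P\|\leq Ce^{-cj}\;,
\eeq
with $c$ and $C$ independent of $\eps$ and $j$.

Suppose that $\tau\to\infty$ and that $u$ has a finite limit. Write $n=m+jm+m'$, where $j\to\infty$ and $m'/m$ tends to a finite $t'>2\max(u,0)$. Then
\[
W_n(\theta)=L\,\langle f_1,K^{jm}f_2\rangle_{L^2}\;,\qquad f_1=K^m(0,\cdot)\;,\qquad f_2=\sum_yK^{m'}(\cdot,y)e^{\theta y}\;.
\]
By (\ref{kernel}) and (\ref{dom2}) we have, in $L^2$,
\[
\frac{L^2f_1}{V(0)}\to\xi\,\tilde k^1_1(0,\xi)\;,\qquad f_2\to\int_0^\infty k^1_{t'}(\xi,\zeta)e^{u\zeta}d\zeta\;.
\]
The inner products of these limits with $\psi$ are $e^{a_1}\psi'(0)=e^{a_1}$ and $e^{a_1t'}\Psi(u)$. As $\rho^{m+m'}\to e^{a_1(1+t')}$, Eqn.~(\ref{gap}) gives
\beq\tag{C}\label{C}
W_n(\theta)\sim V(0)\,\delta\rho^n\,\Psi(u)\qquad\text{if }\tau\to\infty\text{ and $u$ is bounded}.
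\eeq
If instead $u\to-\infty$, the concentration used for (\ref{B}) shows that $L^2f_2/\sum_y\hat V(y)e^{\theta y}$ tends to $\xi\,\tilde k^1_{t'}(\xi,0)$ in $L^2$. Thus
\beq\tag{D}\label{D}
W_n(\theta)\sim V(0)\,\delta^3\rho^n\sum_{y\geq1}\hat V(y)e^{\theta y}\qquad\text{if }\tau\to\infty\;,\ u\to-\infty\;.
\eeq

When $n$ is of order $1/\eps$, the amplitude depends on the term of order $\eps$ in $\log\rho$. We compute this term with a test function that accounts for the overshoot at the wall, in the spirit of the corrected diffusion approximation \cite{Sie}. Put $\hat V(y)=0$ for $y\leq0$, and let $\phi(y)=\psi(z)$ with $z=\delta\hat V(y)$. For $y\geq1$,
\[
(\phi K)(y)=e^{-\eps y}\,\EE\psi(z+\delta Y)\;,\qquad Y=\hat V(y-X)-\hat V(y)\;.
\]
The martingale property gives $\EE Y=0$. By (\ref{V}) we have $|Y|\leq|X|+C$, $\EE Y^2=2b+O(e^{-cy})$ and $\EE Y^3=-\EE X^3+O(e^{-cy})$. The derivatives of $\psi$ decay faster than exponentially, and $\psi''(z)=(a_1+z)\psi(z)=O(\delta y)$. Taylor's formula then gives
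\begin{align*}
\EE\psi(z+\delta Y)&=\psi(z)+b\delta^2\psi''(z)-\tfrac16\delta^3\,\EE X^3\,\psi'''(z)+O(\delta^3e^{-cy}+\delta^4e^{-z})\;,\\
e^{-\eps y}&=1-b\delta^2z+c_0\eps+O(\delta^3e^{-cy}+\delta^4z^2)\;.
\end{align*}
Multiplying, we find
\[
\phi K=(1+a_1b\delta^2+c_0\eps)\phi-\tfrac16\delta^3\,\EE X^3\,\psi'''(z)+\Delta\;,\qquad\|\Delta\|_{\ell^2}=O(\delta^3)\;.
\]
Pair this with the eigenvector $r$ satisfying $Kr=\rho r$, normalised so that $r\to\psi$ in $L^2$. We have $\sum\phi r\sim L$ and $\sum\Delta r=O(\delta^3L^{1/2})$. Also $\sum\psi'''(z)r\sim L\int_0^\infty\psi\psi'''=L\psi'(0)^2/2=L/2$. It follows that
\beq\label{rho}
\log\rho=a_1b^{1/3}\eps^{2/3}+\Big(c_0-\frac{\EE X^3}{12b}\Big)\eps+o(\eps)\;.
\eeq

\section{Exponential Tilting at Strong Force}

A step has \emph{tilt} $w$ if its law is $e^{wx-\Lambda(w)}\PP(X=x)$. This law increases stochastically with $w$. Summation by parts gives
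\beq\label{parts}
-\eps\sum_{i=1}^kS_i+\theta S_k=(\theta-k\eps)S_0+\sum_{i=1}^k\big(\theta-(k-i+1)\eps\big)X_i\;.
\eeq
The force and the pressure thus act as a tilt that varies linearly along the path. The normalising factor is
\beq
Q_k(\theta)=\exp\sum_{j=1}^k\Lambda(\theta-j\eps)\;.
\eeq
For tilts in a compact subset of $(w_-,\infty)$, the trapezoidal rule gives
\beq\label{trap}
\log Q_k(\theta)=k\int_0^1\Lambda(\theta-k\eps s)\,ds-\frac{\Lambda(\theta)-\Lambda(\theta-k\eps)}2+O(k\eps^2)\;.
\eeq

\subsection{The Case $q=1$}

Here the tilt is constant. Write $\PP^w_x$ for the walk with tilt $w>0$, and set $\chi_x(w)=\PP^w_x(T=\infty)$. We keep $w$ below a fixed value at which $\Lambda$ is finite. Everything in this subsection applies equally to the steps $-X$.

Let $\tilde w<0$ solve $\Lambda(\tilde w)=\Lambda(w)$. Under the tilt $\tilde w$ the time $T$ is almost surely finite, so that
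\[
\chi_x(w)=\EE_x\Big[e^{-T\Lambda(w)}\big(e^{\tilde w(S_T-x)}-e^{w(S_T-x)}\big)\Big]\;.
\]
For fixed $x$, dominated convergence and $\tilde w\sim-w$ give
\beq\label{small}
\chi_x(w)\sim2V(x)w\qquad(w\to0)\;.
\eeq
Moreover $\chi_x(w)=1-\EE_xe^{w(S_T-x)-T\Lambda(w)}$ is continuous in $w$.

If all tilts are at least $w$, then $e^{-wS_i}$ is a supermartingale, because $\Lambda$ increases on $[0,\infty)$. For such tilts, constant or not,
\beq\label{super}
\PP_x(T=\infty)\geq1-e^{-wx}\;.
\eeq
Combined with (\ref{small}) for $x=0$, this shows that $\chi_x(w)\geq c\min(1,(1+x)w)$. On the other hand, undoing the tilt and using (\ref{basic}) gives
\[
\PP^w_x(k<T<\infty)\leq e^{-wx}\,\PP_x(T>k)\leq C(1+x)e^{-wx}k^{-1/2}\;.
\]
This is $o(\chi_x(w))$, uniformly in $x$, if $kw^2\to\infty$.

Finally, for $x\geq1$ we cut the walk at the first time it attains its overall minimum, and obtain
\[
\chi_x(w)=\chi_1(w)\sum_{j\geq0}\EE_0\Big[e^{wS_j-j\Lambda(w)};\,S_j>-x,\ S_j<S_i\text{ for all }i<j\Big]\;.
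\]
The sum is non-increasing in $w$. Hence $1\leq\chi_x(w')/\chi_x(w)\leq\chi_1(w')/\chi_1(w)$ for $w'\geq w$. By (\ref{small}) and continuity, $\chi_1(w')\sim\chi_1(w)$ and $\chi_0(w')\sim\chi_0(w)$ whenever $w'\sim w$. Using stochastic monotonicity, we conclude that
\beq\label{survive}
\PP_x(T>k)\sim\chi_x(w)\quad\text{uniformly in }x\geq0\;,
\eeq
provided that $kw^2\to\infty$ and the first $k$ tilts are uniformly $w(1+o(1))$.

\subsection{The Case $q<1$}

Let $0\leq k<n$ and $\theta_k=\theta-k\eps>0$. Apply (\ref{parts}) to the last $k$ steps. This gives
\[
W_n(\theta)=Q_k(\theta)\sum_{x\geq1}K^{n-k}(0,x)e^{\theta_kx}\,\PP_x(T>k)\;,
\]
where the last probability refers to tilts that are all at least $\theta_k$. By (\ref{super}) it lies between $1-e^{-\theta_kx}$ and $1$. We arrive at
\beq\label{transport}
W_{n-k}(\theta_k)-W_{n-k}(0)\;\leq\;\frac{W_n(\theta)}{Q_k(\theta)}\;\leq\;W_{n-k}(\theta_k)\;.
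\eeq

Suppose that $u\to\infty$ and that $v$ is bounded below. Fix a large $U$ and take $k=\lfloor(\theta-U\delta)/\eps\rfloor$. Then $\theta_k/\delta\to U$ and $b\delta^2(n-k)=v+U+o(1)$. By (\ref{trap}),
\beq
Q_k(\theta)\sim Je^{-U^3/3}\;,\qquad J=\exp\Big(\frac1\eps\int_0^\theta\Lambda(w)\,dw-\frac{\Lambda(\theta)}2\Big)\;.
\eeq

First let $v\to\infty$. Then (\ref{C}) applies to both sides of (\ref{transport}), and $\rho^{n-k}\sim\rho^{n-\theta/\eps}e^{a_1U}$. So every limit point of $W_n/(V(0)\delta J\rho^{n-\theta/\eps})$ lies between
\[
e^{a_1U-U^3/3}\big(\Psi(U)-\Psi(0)\big)\quad\text{and}\quad e^{a_1U-U^3/3}\,\Psi(U)\;.
\]
Since $\int_{-\infty}^\infty e^{Uy}\Ai(y)\,dy=e^{U^3/3}$, both bounds tend to $1/\Ai'(a_1)$ as $U\to\infty$. Hence
\beq\tag{E}\label{E}
W_n(\theta)\sim\frac{V(0)\,\delta J}{\Ai'(a_1)}\,\rho^{n-\theta/\eps}\qquad\text{if }u\to\infty\;,\ v\to\infty\;.
\eeq

Next let $v$ have a finite limit, again called $v$. Now (\ref{A}) applies to both sides of (\ref{transport}). For every $U>\max(-v,0)$, each limit point of $W_n/(V(0)\delta J)$ lies in the interval
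\[
\Big[\,g_U(v)-e^{-U^3/3}B(v+U,0)\,,\ g_U(v)\,\Big]\;,\qquad g_U(v)=e^{-U^3/3}B(v+U,U)\;.
\]
The left endpoint is positive. Dropping the potential gives $B(\tau,0)\leq(\pi\tau)^{-1/2}$, so the length tends to zero as $U\to\infty$. The intervals therefore have a single common point $g(v)>0$. The convergence $g_U\to g$ is locally uniform, so $g$ is continuous.

To identify $g$, note that for $s>0$ the Green function of $-\partial_\xi^2+\xi+s$ gives
\[
\int_0^\infty e^{-s\tau}\zeta\,\tilde k^1_\tau(0,\zeta)\,d\tau=\frac{\Ai(s+\zeta)}{\Ai(s)}\;.
\]
Consequently
\[
\int_{-U}^\infty e^{-sv}g_U(v)\,dv=\frac{e^{-U^3/3}}{\Ai(s)}\int_s^\infty e^{Uy}\Ai(y)\,dy\;\longrightarrow\;\frac1{\Ai(s)}\;.
\]
Replacing $g_U$ by $g$ changes the left-hand side by $O(e^{sU-U^3/3})$. Thus $g$ has two-sided Laplace transform $1/\Ai(s)$, and inversion gives
\beq\label{g}
g(v)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{sv}}{\Ai(s)}\,ds\;.
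\eeq
Up to scaling, this is the function found by Groeneboom \cite{Gro} for Brownian motion with parabolic drift. We have shown that
\beq\tag{F}\label{F}
W_n(\theta)\sim V(0)\,\delta J\,g(v)\qquad\text{if }u\to\infty\text{ and $v$ is bounded}.
\eeq

Finally, suppose that $\eta\sqrt n\to\infty$ and $\eps/\eta^3\to0$, where we allow $\eps=0$. By (\ref{parts}), $W_n/Q_n$ is the probability that $T>n$ under the tilts $\eta+(i-1)\eps$. This is at least $\chi_0(\eta)$. For an upper bound, choose $k\leq n$ with $k\eta^2\to\infty$ and $k\eps=o(\eta)$, and apply (\ref{survive}). We find
\beq\tag{G}\label{G}
W_n(\theta)\sim\chi_0(\eta)\,Q_n(\theta)\qquad\text{if }\ \frac{\beta-\alpha}{1+\alpha^{1/3}}\to\infty\;,
\eeq
the stated condition being equivalent to the two assumed above.

\subsection{The Case $q>1$}

Let $\eps<0$, with $p$ bounded below. Since $\Lambda$ is strictly convex and diverges at both ends of its domain, there is a unique $\theta_*<0$ with
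\beq
\Lambda(\theta_*)=\Lambda(\theta_*-p)\;.
\eeq
Both $-\theta_*$ and $\theta_*-p$ are comparable to $|p|$. Put
\[
\vartheta=\max(\theta,\theta_*)\;,\qquad w=\vartheta-p\;,
\]
and give step $i$ the tilt $\vartheta-(n-i+1)\eps$. These tilts decrease from $w$. All probabilities in this subsection refer to them, and (\ref{parts}) becomes
\beq\label{tilted}
W_n(\theta)=Q_n(\vartheta)\sum_{y\geq1}e^{(\theta-\vartheta)y}\,\PP(S_n=y,\,T>n)\;.
\eeq
The mean and variance of $S_n$ are
\beq
\mu=\sum_{j=1}^n\Lambda'(\vartheta-j\eps)\;,\qquad\sigma^2=\sum_{j=1}^n\Lambda''(\vartheta-j\eps)\;.
\eeq
Comparison with an integral gives $cn(\vartheta-\theta_*)\leq\mu\leq Cn(\vartheta-\theta_*)+C$.

The mean $\mu_i$ of $S_i$ is concave in $i$. As $w\geq c|p|$, it satisfies $\mu_i\geq cwi$ for $i\leq cn$. Since $\mu_n=\mu\geq0$, concavity extends this to
\beq\label{mean}
\mu_i\geq cwi\quad(i\leq n/2)\;,\qquad\mu_i\geq c\min(wn,\mu)\quad(i\geq n/2)\;.
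\eeq
The H\'ajek--R\'enyi inequality then gives
\beq\label{HR}
\PP(S_i\leq0\text{ for some }k<i\leq n/2)\leq C/(kw^2)\;.
\eeq

Suppose first that $\mu/\sqrt n\to\infty$. Then $\vartheta=\theta$ and $w\sqrt n\to\infty$. Choose $k=o(n)$ with $kw^2\to\infty$, so that $\PP(T>k)\sim\chi_0(w)$ by (\ref{survive}). By (\ref{HR}), (\ref{mean}) and Kolmogorov's inequality, the event that $S_i>0$ for all $k<i\leq n$ has probability tending to one. By Harris's inequality it is positively correlated with $\{T>k\}$. Hence
\beq\tag{H}\label{H}
W_n(\theta)\sim\chi_0(\theta-p)\,Q_n(\theta)\qquad\text{if }\mu/\sqrt n\to\infty\;.
\eeq

Now suppose that $\mu=O(\sqrt n)$ and $\alpha\to-\infty$. Then $\vartheta-\theta_*=o(|p|)$. So $w$ and $-\vartheta$ are both comparable to $|p|$, and again $w\sqrt n\to\infty$. Choose $k$ with $kw^2\to\infty$ and $kw=o(\sqrt n)$. For $y\geq1$ introduce the backward walk $\hat S_i=y-X_n-\dots-X_{n-i+1}$. Let $E_1$ and $E_2$ be the events that $S$ and $\hat S$, respectively, are positive at times $1,\dots,k$. They are independent, and (\ref{survive}) gives, uniformly in $y$,
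\[
\PP(E_1)\sim\chi_0(w)\;,\qquad\PP(E_2)\sim\hat\chi_y(-\vartheta)\;.
\]

Given $E_2$, the displacement $\hat S_k-y$ is $o(\sqrt n)$ in probability, uniformly in $y$. To see this, let $\nu\geq0$ be the first time at which $\hat S_\nu\geq1/w$. Before $\nu$ the displacement is less than $1/w=o(\sqrt n)$. The probability that one of the $k$ steps exceeds $n^{1/4}$ is $o(w)$, and hence $o(\PP(E_2))$. By (\ref{super}), the probability of surviving until a time $\nu\leq k$ is at most $C\,\PP(E_2)$. The further displacement from time $\nu$ to time $k$ has mean $O(kw)$ and variance $O(k)$, and the claim follows. The same argument applies to $S_k$ given $E_1$.

The local limit theorem for independent steps \cite{Pet} applies to the middle $n-2k$ steps, whose tilts lie in a compact set. It gives, uniformly in $y$,
\beq\label{llt}
\PP(E_1,E_2,S_n=y)=\chi_0(w)\hat\chi_y(-\vartheta)\left(\frac{e^{-(y-\mu)^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}}+o(n^{-1/2})\right).
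\eeq
We must remove the paths that reach the wall between times $k$ and $n-k$. By (\ref{HR}) and Harris's inequality, the probability that $E_1$ occurs and $S_i\leq0$ for some $k<i\leq n/2$ is $o(\PP(E_1))$. The steps between $n/2$ and $n-k$ supply a local factor $Cn^{-1/2}$, and the last $k$ steps supply $\PP(E_2)$. These paths therefore fit into the error term of (\ref{llt}). The second half is treated in the same way, using $\hat S$. Its mean displacement $\mu_{n-i}-\mu$ is also concave and at least $cwi$ for $i\leq n/2$, because $\mu=o(wn)$. Thus the right-hand side of (\ref{llt}) also describes $\PP(S_n=y,T>n)$.

Insert this into (\ref{tilted}). For $y\leq A\sqrt n$ the error in (\ref{llt}) is relatively small. By the displacement estimate and Chebyshev's inequality, the terms with $y>A\sqrt n$ contribute at most $e^{(\theta-\vartheta)\sqrt n}\chi_0(w)(CA^{-2}+o(1))$ to the sum, for large $A$. The same holds for their Gaussian counterparts. The terms with $\sqrt n/2\leq y\leq\sqrt n$ contribute at least $c\,e^{(\theta-\vartheta)\sqrt n}\chi_0(w)$. Letting $A\to\infty$, we obtain for $\mu=O(\sqrt n)$ and $\alpha\to-\infty$ that
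\beq\tag{I}\label{I}
W_n(\theta)\sim\chi_0(\vartheta-p)\,Q_n(\vartheta)\sum_{y\geq1}e^{(\theta-\vartheta)y}\,\hat\chi_y(-\vartheta)\,\frac{e^{-(y-\mu)^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}}\;.
\eeq

If $\alpha$ is bounded and $\beta\to\infty$, then $\mu/\sqrt n\to\infty$. Hence \emph{(\ref{A}), (\ref{B}), (\ref{H}) and (\ref{I}) together cover every sequence (\ref{standing}) with $\eps<0$ and $n\eps$ bounded below}, after passing to subsequences.

\section{Uniform Asymptotics}

We return to $\eps\geq0$ and combine (\ref{A})--(\ref{G}) into one formula. Define
\begin{align}
R_1(\theta)&=\begin{cases}\theta^2\sum_{y\geq1}\hat V(y)e^{\theta y}&\theta<0\;,\\ e^{-\Lambda(\theta)/2}&\theta\geq0\;,\end{cases}\\[1ex]
R_0(\eta)&=\begin{cases}1&\eta\leq0\;,\\ \chi_0(\eta)e^{\Lambda(\eta)/2}/(2V(0)\eta)&\eta>0\;.\end{cases}
\end{align}
By (\ref{V}) and (\ref{small}), both functions tend to $1$ at the origin. Let $D(w)=\Lambda(w)-bw^2$, and let $n_0$ be $n$ times the length of $\{s\in[0,1]:\theta-ps<0\}$. Put
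\beq\label{corr}
C_n=R_1(\theta)R_0(\eta)\exp\Big(n\int_0^1D\big((\theta-ps)^+\big)\,ds+n_0\big(\log\rho-a_1b\delta^2\big)\Big)\;,
\eeq
where the last term is zero if $\eps=0$.

The seven regimes are defined by $(\alpha,\beta)$ alone, and up to subsequences they exhaust all possibilities. If $\alpha$ is bounded, we are in (B), (A) or (G) according as $\beta$ tends to $-\infty$, a finite limit or $+\infty$. If $\alpha\to\infty$, we are in (D) or (C) unless $u\to\infty$. In that case we are in (E), (F) or (G) according as $v$ tends to $+\infty$, a finite limit or $-\infty$.

The second column of the following table comes from $D(w)=O(w^3)$, from $\log\rho-a_1b\delta^2=O(\eps)$, which is part of (\ref{rho}), and from (\ref{trap}). In regime (E) we also use $n_0=n-\theta/\eps$ and $b\delta^2n_0=v$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
&C_n\sim&F(\alpha,\beta)\\ \hline
\text{(A)}&1&M(\alpha,\beta)\\
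\text{(B)}&R_1(\theta)&\tilde k^\alpha_1(0,0)/\beta^2\\
\text{(C)}&\rho^ne^{-a_1\tau}&\sqrt\tau\,e^{a_1\tau}\Psi(u)\\
\text{(D)}&R_1(\theta)\rho^ne^{-a_1\tau}&\sqrt\tau\,e^{a_1\tau}/u^2\\
\text{(E)}&J\rho^{n_0}e^{-u^3/3-a_1v}&\sqrt\tau\,e^{u^3/3+a_1v}/\Ai'(a_1)\\
\text{(F)}&Je^{-u^3/3}&\sqrt\tau\,e^{u^3/3}g(v)\\
\text{(G)}&\chi_0(\eta)Q_n(\theta)e^{-\beta^2+\alpha\beta-\alpha^2/3}/(2V(0)\eta)&2(\beta-\alpha)e^{\beta^2-\alpha\beta+\alpha^2/3}
\end{array}
\]
Since $\sqrt{\tau/bn}=\delta$, each of (\ref{A})--(\ref{G}) now reads
\beq\label{F0}
W_n(\theta)\sim V(0)(bn)^{-1/2}\,C_n\,F(\alpha,\beta)\;.
\eeq

It remains to show that $F\sim M$ in every regime. Let $(\alpha_j,\beta_j)$ be a sequence in one of them. For each $j$, keep $(\alpha_j,\beta_j)$ fixed and let the length grow. By (\ref{A}) we can choose a length $n'_j\geq j$ for which the corresponding $\eps'_j$ and $|\theta'_j|$ are below $1/j$, and for which the ratio of $W_{n'_j}(\theta'_j)$ to $V(0)(bn'_j)^{-1/2}C_{n'_j}M(\alpha_j,\beta_j)$ is within $1/j$ of one. The new sequence lies in the same regime, so it satisfies (\ref{F0}). Hence $M(\alpha_j,\beta_j)\sim F(\alpha_j,\beta_j)$.

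This proves the main result of this paper. \emph{As $n\to\infty$ and $\eps\to0$ with $\eps\geq0$ and $\theta$ bounded above, and with no further condition,}
\beq\label{main}
\boxed{\;W_n(\theta)\sim\frac{V(0)}{\sqrt{bn}}\;M\big(\eps\sqrt b\,n^{3/2},\,\theta\sqrt{bn}\big)\;C_n\;}
\eeq
\emph{where $C_n$ is given by (\ref{corr}).} The function $M$ is universal, and the third column of the table gives its asymptotic forms. If $p$ is bounded, the eigenvalue $\rho$ in $C_n$ may be replaced by its expansion (\ref{rho}).

\section{Analysis of behaviour}

For the vesicle all constants are explicit. The walk goes up by at most one unit at a time, so $\hat V(y)=y$ and $c_0=0$. For the same reason the ballot theorem \cite{Tak} gives $\chi_0(w)=\Lambda'(w)$, and then $V(0)=1$ by (\ref{small}). In terms of $z=2e^w$,
\beq
\Lambda(w)=\log\frac{z^2}{4(z-1)}\;,\qquad\Lambda'(w)=\frac{z-2}{z-1}\;.
\eeq
For $1<z<2$, the martingale $(z-1)^{\hat S_i}$ gives $\hat\chi_y(-w)=1-(z-1)^y$. Also $2e^{\theta_*}=1+e^p$. Since $\EE X^3=-6$, Eqn.~(\ref{rho}) becomes
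\beq
\log(\rho/q)=a_1\eps^{2/3}+\tfrac32\eps+o(\eps)\;.
\eeq

Now fix $p\neq0$ and $\lambda>0$, and let $q=e^{-p/n}$. Write
\[
\lambda_0=\lambda e^{-p}\;,\qquad\lambda_\pm=1+e^{\pm p}\;,\qquad N=a_1p^{2/3}n^{1/3}+\tfrac32p\;.
\]
The integral of $\Lambda$ from $0$ to $\log(z/2)$ is
\beq
\Phi(z)=\tfrac12\log^2(z/4)-\operatorname{Li}_2(1/z)+\tfrac{\pi^2}{12}-\log^22\;.
\eeq
There are four phases. In the \emph{attached} phase, $p>0$ and $\lambda<2$, Eqn.~(\ref{D}) gives
\beq
Z_n\sim\frac{2\lambda}{(2-\lambda)^2}\,\frac pn\;4^ne^{N}\;.
\eeq
In the \emph{tethered} phase, $p>0$ and $2<\lambda<2e^p$, Eqn.~(\ref{E}) gives
\beq
Z_n\sim\frac{\sqrt{\lambda-1}}{\Ai'(a_1)}\Big(\frac pn\Big)^{1/3}4^n\exp\Big(\frac{n\Phi(\lambda)}p+\Big(1-\frac{\log(\lambda/2)}p\Big)N\Big)\;.
\eeq
The \emph{detached} phase is $\lambda>2e^p$ for $p>0$ and $\lambda>1+e^p$ for $p<0$. There (\ref{G}) and (\ref{H}) give
\beq
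Z_n\sim\frac{(\lambda_0-2)\sqrt{\lambda-1}}{(\lambda_0-1)^{3/2}}\;4^n\exp\Big(n\,\frac{\Phi(\lambda)-\Phi(\lambda_0)}p\Big)\;.
\eeq
In the \emph{inflated} phase, $p<0$ and $\lambda<1+e^p$, we have $\mu=O(1)$ and $\sigma^2\sim2n\sinh(p)/p$. Summing the geometric series in (\ref{I}) gives
\beq
Z_n\sim\frac{\lambda e^p(1-e^p)}{(\lambda_+-\lambda)(\lambda_--\lambda)}\sqrt{\frac{p\sinh p}{\pi n}}\;4^n\exp\Big(n\,\frac{\Phi(\lambda_+)-\Phi(\lambda_-)}p\Big)\;.
\eeq

In particular, the free energy $\kappa(p,\lambda)=\lim n^{-1}\log Z_n(e^{-p/n},\lambda)$ is
\beq\label{kappa}
\kappa(p,\lambda)=\log4+\frac1p\begin{cases}0&\text{attached},\\ \Phi(\lambda)&\text{tethered},\\ \Phi(\lambda)-\Phi(\lambda e^{-p})&\text{detached},\\ \Phi(1+e^p)-\Phi(1+e^{-p})&\text{inflated}.\end{cases}
\eeq
As $p\to0$ we recover the result of \cite{OP} for $q=1$, namely $\log4$ for $\lambda\leq2$ and $\log(\lambda^2/(\lambda-1))$ for $\lambda>2$. As $p\to\infty$ the free energy tends to $\log4$ for every $\lambda$. Thus (\ref{kappa}) passes continuously from one side of the jump to the other.

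The transition at $\lambda=2$ does not disappear under weak pressure. For $p>0$ it splits into the two lines $\lambda=2$ and $\lambda=2e^p$. Both are of third order, because $\Phi(z)\sim\frac13\log^3(z/2)$ near $z=2$. Third-order transitions of this geometric kind were predicted for constrained Brownian motion in \cite{SM}. Each line is rounded over a window of width $n^{-1/3}$, with crossover functions $\Psi$ and $g$ given by (\ref{C}) and (\ref{F}).

For $p<0$ there is the single line $\lambda=1+e^p$. It is of second order, since $\partial_\theta^2\kappa$ jumps there by $2\sinh(p)/p$. It is rounded over a window of width $n^{-1/2}$, described by (\ref{I}). The four phases meet at $(p,\lambda)=(0,2)$, where (\ref{A}) applies when $p$ and $\lambda-2$ are of order $n^{-1/2}$.

The value $\lambda=2$ remains visible even when $p\to\infty$, although the free energy no longer detects it. Fix $\lambda$, and let $q\to1^-$ with $\liminf p>\max(0,\log(\lambda/2))$. The moment generating function of $h$ is $Z_n(q,\lambda e^s)/Z_n(q,\lambda)$, and its limit can be read off from (\ref{D}), (\ref{C}) and (\ref{E}), with $s$ of order $1$, $\eps^{1/3}$ and $\eps^{1/2}$ respectively. For $\lambda<2$, the law of $h$ converges to the one with weights proportional to $h(\lambda/2)^h$. For $\lambda=2$, the law of $\eps^{1/3}h$ converges to the density $\psi/\Psi(0)$. For $\lambda>2$, the height is asymptotically Gaussian, with centre and variance
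\beq
\frac1\eps\log\frac{\lambda^2}{4(\lambda-1)}\qquad\text{and}\qquad\frac1\eps\,\frac{\lambda-2}{\lambda-1}\;.
\eeq

\section{Conclusion}

We have found the partition function of the pulled vesicle up to a factor $1+o(1)$ near $q=1$, for Dyck paths and for general step distributions. For $q\leq1$ it is a Brownian meander transform times an explicit correction, uniformly in length, pressure and force. The jump in the free energy conceals four phases, whose boundaries, amplitudes and crossover functions we have determined. Strong inflation, with $n\log q\to\infty$, lies outside our analysis, as does an attractive interaction with the wall.

\end{document}
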